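\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}

\title[Finiteness properties of $sV$]{A short proof that the Brin-Thompson-Higman groups $sV$ are of type $\F_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Brin's groups $sV$, and in particular $2V$ and $3V$, are of type $\F_\infty$. It works directly with the full poset of admissible sets and is the same for every $s$.
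\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

This note concerns the finiteness properties of the higher dimensional analogues of Thompson's group $V$. A group is of type $\F_\infty$ if it has a classifying space with finitely many cells in each dimension. Equivalently, it is finitely presented and of type $\FP_\infty$, the latter meaning that the trivial module $\mathbb Z$ has a projective resolution which is finitely generated in each degree.

K.~S.~Brown \cite{Brown87} established this property for $V$ by letting the group act on a poset of bases. The groups $sV$, which act on a product of $s$ Cantor sets and include $1V=V$, are due to M.~Brin \cite{Brin}. Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN} carried Brown's method over to $2V$ and $3V$. Their proof controls lower bounds of overlapping contractions, and this takes a separate case analysis for each of the two groups.

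Fluch, Marschler, Witzel and Zaremsky \cite{FMWZ} dealt with all $s$ by passing to a smaller complex, modelled on that of Stein \cite{Stein}. They show that this complex is still contractible, and study its descending links by means of matching complexes and a second Morse function. Belk and Matucci \cite{BM}, working with R\"over's group, simplified the last step and noted that their method also applies to $sV$. They give the Stein complex a polysimplicial structure, whose descending links are flag complexes, and then apply a criterion of Belk and Forrest \cite{BF}. The result for $sV$ is also covered by the more general theorems in \cite{BZ,Farley,FH,Li,MMN,Thumann}.

We give a simpler proof of the following.

\medskip\noindent{\bf Main Theorem.} {\sl For every $s\geq 1$ the group $sV$ is of type $\F_\infty$. In particular, $2V$ and $3V$ are of type $\F_\infty$.}

\medskip\noindent
We use the poset $\fA$ of \cite{Brown87,KMN}, filtered by cardinality. The action of $sV$ on its realisation satisfies:
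\begin{enumerate}
\item $|\fA|$ is contractible.
\item All stabilisers are finite.
\item Every term $|\fA_n|$ of the filtration has finitely many orbits of simplices.
\item The pair $(|\fA_{n}|,|\fA_{n-1}|)$ is $(t+1)$-connected once $n\geq 2^{t+2}+2$.
\end{enumerate}
The Main Theorem then follows from Brown's criterion. The first three properties are routine. The fourth comes from Theorem \ref{link}, which says that the poset $K_Y$ of elements below a large $Y$ is highly connected.

The idea is to fix many disjoint pairs in $Y$. The elements of $K_Y$ that are compatible with at least one pair form a contractible subposet. Any other $A\in K_Y$ disturbs every pair, so it is far from $Y$, and this makes the interval $(A,Y)$ along which it is attached highly connected. Both assertions follow from one lemma on unions of contractible complexes. We need no Stein complex, no matching or flag complexes, and no lower bounds of overlapping contractions. Apart from Brown's criterion, only basic homotopy theory is quoted.

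The ingredients have precedents. Sections 2 and 3 are standard, and we include proofs for completeness. Lemma \ref{cover} is a special case of the nerve lemma \cite[Lemma 1.2]{BLVZ}. Proposition \ref{interval} is a crosscut argument \cite[Section 10]{Bjorner}. It is a relative of the lemma on intervals behind the contractibility of Stein complexes \cite{Brown92,FMWZ}, and Zaremsky \cite{Zaremsky} applies the nerve lemma to intervals in a similar way for twisted Brin-Thompson groups. Coning off by a disjoint contraction goes back to \cite[4.20]{Brown87}, and fixing a large disjoint family in advance is the idea of the Belk-Forrest criterion. Our contribution is the observation that these two arguments fit together inside $K_Y$ itself, so that the intermediate complexes can be dropped.

\section{Construction of the group and of admissible sets}

In this section we describe $sV$ and its admissible sets in terms of maps, which act on the left. Fix $s\geq1$, call $1,\ldots,s$ the \emph{colours} or \emph{directions}, and put $\fC=(\{0,1\}^{\mathbb N})^s$.

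An $s$-tuple $u=(u_1,\ldots,u_s)$ of finite binary words defines a \emph{prefix map}
$$u:\fC\to\fC,\qquad (x_1,\ldots,x_s)\mapsto(u_1x_1,\ldots,u_sx_s).$$
The prefix maps form a monoid $P$. Let $P_d\subseteq P$ consist of those whose words all have length $d$, and let $\alpha_i^0,\alpha_i^1\in P$ prefix $0$, respectively $1$, to the $i$-th coordinate only. The \emph{subcubes} $u\fC$ are compact and open, and $u\alpha_i^0\fC$, $u\alpha_i^1\fC$ are the two \emph{halves} of $u\fC$ in direction $i$.

\begin{definition}
A map $f:\fC\to\fC$ is \emph{dyadic} if every point lies in a subcube $u\fC$ with $fu\in P$, that is, if $f$ is locally a replacement of prefixes. By compactness, this is equivalent to $fP_d\subseteq P$ for all large $d$. Composites of dyadic maps and inverses of dyadic bijections are dyadic. The group of dyadic bijections of $\fC$ is $sV$.
\end{definition}

\begin{definition}
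An \emph{admissible set} is a finite set $Y$ of injective dyadic maps whose images partition $\fC$. Replacing one $y\in Y$ by $y\alpha_i^0$ and $y\alpha_i^1$ gives another admissible set, called a \emph{simple expansion} of $Y$. We also say that $y$ has been \emph{halved} in direction $i$. If $Z$ is obtained from $Y$ by a finite, possibly empty, sequence of simple expansions, then $Z$ is a \emph{descendant} of $Y$ and we write $Y\leq Z$.
\end{definition}

Given distinct $y^0,y^1\in Y$ and a colour $i$, there is a unique map $z$ with $z\alpha_i^0=y^0$ and $z\alpha_i^1=y^1$, and it is injective and dyadic. Replacing $y^0,y^1$ by $z$ gives an admissible set, called a \emph{simple contraction} of $Y$. Thus any two elements of $Y$ can be contracted. Simple contractions are the inverses of simple expansions, and each admissible set has only finitely many of either.

\section{The poset of admissible sets}

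We write $\fA$ for the set of admissible sets, ordered by $\leq$, and put
$$\fA_n:=\{Y\in\fA\mid |Y|\leq n\}.$$
For a poset $Q$, the symbol $|Q|$ denotes the geometric realisation. The group $sV$ acts on $\fA$ by $gY=\{gy\mid y\in Y\}$, preserving order and cardinality.

\begin{lemma}\label{directed}
The poset $\fA$ is directed. Hence $|\fA|$ is contractible.
\end{lemma}
\begin{proof}
Let $Y$ be admissible. Then $YP_d$ is a descendant of $Y$, and for large $d$ it consists of prefix maps. Let $e$ be at least the length of every word occurring in these maps, and go on halving until all words have length $e$. The result is an admissible subset of $P_e$, so it is $P_e$. Thus $Y\leq P_e$ for all large $e$. In particular every finite subcomplex of $|\fA|$ lies in a cone.
\end{proof}

\begin{remark}
In \cite{Brin,KMN} an element of $sV$ is given by a bijection between two subdivisions of $\fC$ obtained by successive halving, that is, between two descendants of $\{\id\}$. Such a map is dyadic. Conversely, if $g$ is a dyadic bijection and $Y$ is an upper bound of $\{\id\}$ and $\{g^{-1}\}$, then both $Y$ and $gY$ are descendants of $\{\id\}$. So the two definitions agree.
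\end{remark}

\begin{lemma}\label{action}
Stabilisers of simplices of $|\fA|$ are finite, and each $|\fA_n|$ has finitely many orbits of simplices.
\end{lemma}
\begin{proof}
Let $\theta:Y\to Z$ be a bijection of admissible sets. There is exactly one map $g:\fC\to\fC$ with $gy=\theta(y)$ for all $y\in Y$, and it is bijective. It is dyadic, because for large $d$ and $u\in P_d$ both $yu$ and $g(yu)=\theta(y)u$ are prefix maps. So the stabiliser of $Y$ is the symmetric group on $Y$, and $sV$ is transitive on admissible sets of any given cardinality. Finally, $Y$ has finitely many descendants in $\fA_n$, so it is the least vertex of only finitely many simplices of $|\fA_n|$.
\end{proof}

Fix $A\in\fA$. Each element of a descendant of $A$ has the form $au$ with $a\in A$ and $u\in P$, and is determined by its image $au\fC$, which we call an \emph{$A$-cube}. We may therefore regard descendants of $A$ as partitions of $\fC$ into $A$-cubes. If two $A$-cubes $au\fC$ and $a'v\fC$ meet, then $a=a'$ and their intersection is the $A$-cube $aw\fC$, where $w_i$ is the longer of $u_i$ and $v_i$. For $Y,Z\geq A$, let $Y\vee Z$ be the partition formed by the non-empty intersections of a cube of $Y$ with a cube of $Z$.

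\begin{lemma}\label{join}
If $Y,Z\geq A$, then $Y\vee Z$ is a descendant of $A$, and it is the least upper bound of $Y$ and $Z$.
\end{lemma}
\begin{proof}
Suppose $Z'$ is obtained from $Z$ by halving $av\fC$ in direction $i$. A cube $aw\fC$ of $Y\vee Z$ inside $av\fC$ lies in one of the two halves if $w_i$ is longer than $v_i$, and is itself halved in direction $i$ if $w_i=v_i$. The other cubes of $Y\vee Z$ are unaffected. So $Y\vee Z'$ is obtained from $Y\vee Z$ by halvings. Starting from $Y\vee A=Y$, induction shows that $Y\vee Z$ is a descendant of $Y$. By symmetry it is a descendant of $Z$.

If $W\geq Y,Z$, then $W$ refines $Y\vee Z$. Applying what we have just shown to $Y\vee Z$ and $W$ gives $Y\vee Z\leq (Y\vee Z)\vee W=W$.
\end{proof}

\section{Connectivity of $|K_Y|$ and proof of the main result}

For an admissible set $Y$, consider the finite poset
$$K_Y:=\{A\in\fA\mid A<Y\}.$$
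For $A\leq Y$ we write $(A,Y)=\{B\mid A<B<Y\}$ and $[A,Y)=\{B\mid A\leq B<Y\}$. As in \cite{KMN}, we say that $A$ \emph{involves} the elements of $Y\setminus A$.

\subsection{Two topological observations}

By convention, $(-1)$-connected means non-empty.

\begin{lemma}\label{glue}
Let $t\geq0$ and let a simplicial complex $X$ be the union of subcomplexes $X'$ and $X''$, where $X''$ is contractible and $X'\cap X''$ is $(t-1)$-connected. Then, up to homotopy equivalence relative to $X'$, the complex $X$ is obtained from $X'$ by attaching cells of dimension greater than $t$. In particular, if $X'$ is $t$-connected then so is $X$.
\end{lemma}
\begin{proof}
The pair $(X'',X'\cap X'')$ is $t$-connected by the homotopy exact sequence. So, up to homotopy equivalence relative to $X'\cap X''$, we can build $X''$ from $X'\cap X''$ with cells of dimension greater than $t$ \cite[Cor.~4.19]{Hatcher}. The same cells build $X$ from $X'$.
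\end{proof}

\begin{lemma}\label{cover}
Let $t\geq-1$ and let $X$ be the union of subcomplexes $X_1,\ldots,X_n$, where $n\geq1$. If any $k$ of them, $1\leq k\leq t+2$, have contractible intersection, then $X$ is $t$-connected.
\end{lemma}
\begin{proof}
We use induction on $n$, for all $t$ at once. The cases $n=1$ and $t=-1$ are clear. Otherwise, by induction, $X'=\bigcup_{i<n}X_i$ is $t$-connected and $X'\cap X_n=\bigcup_{i<n}(X_i\cap X_n)$ is $(t-1)$-connected. Now apply Lemma \ref{glue}.
\end{proof}

We shall apply this to a poset $Q$ which is a union of upward closed subsets $Q_i$. A chain lies in every $Q_i$ that contains its least element, so the subcomplexes $|Q_i|$ cover $|Q|$. Recall also that order preserving maps $f,g$ with $f(x)\leq g(x)$ for all $x$ induce homotopic maps of realisations \cite[1.3]{Quillen}.

\subsection{Long intervals}

\begin{proposition}\label{interval}
Let $t\geq-1$. If $A\in K_Y$ involves more than $2^{t+2}$ elements of $Y$, then $|(A,Y)|$ is $t$-connected.
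\end{proposition}
\begin{proof}
Let $B_1,\ldots,B_n$ be the simple expansions of $A$ with $B_i\leq Y$. There is at least one, and $(A,Y)$ is the union of the upward closed subsets $[B_i,Y)$.

Choose $k$ of the $B_i$, where $1\leq k\leq t+2$, and let $T$ be their common refinement. By Lemma \ref{join} we have $T\leq Y$, and the corresponding subsets $[B_i,Y)$ intersect in $[T,Y)$. If $k_a\geq1$ of the chosen expansions halve $a\in A$, they do so in different directions, and so $T$ cuts $a$ into $2^{k_a}$ pieces. All other elements of $A$ belong to $T$. Letting $a$ run over the halved elements, we get
$$|T\setminus A|=\sum_a2^{k_a}\leq\prod_a2^{k_a}=2^k<|Y\setminus A|.$$
Hence $T\neq Y$, and $|[T,Y)|$ is a cone with apex $T$. Lemma \ref{cover} completes the proof.
\end{proof}

\subsection{A contractible subposet}

Suppose $|Y|\geq 2m$, where $m\geq1$. Choose disjoint two-element subsets $p_1,\ldots,p_m$ of $Y$, and for each $j$ fix a contraction of $p_j$ to an element $z_j$, say of colour $1$. Put
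$$L_j:=\{A\in K_Y\mid p_j\subseteq A\ \text{ or }\ z_j\in A\},\qquad L:=L_1\cup\dots\cup L_m.$$

\begin{proposition}\label{core}
The subposet $L$ is upward closed in $K_Y$, and $|L|$ is contractible.
\end{proposition}
\begin{proof}
Let $A\in L_j$ and consider any sequence of simple expansions from $A$ to $Y$. In the partition $Y$, the image of $z_j$ is divided into just two parts. So if $p_j\subseteq A$, no step takes place inside this image, and if $z_j\in A$, exactly one does, namely the replacement of $z_j$ by $p_j$. Every term of the sequence therefore contains $p_j$ or $z_j$. Thus each $L_j$ is upward closed, and so is $L$.

Let $\emptyset\neq J\subseteq\{1,\ldots,m\}$ and $L_J=\bigcap_{j\in J}L_j$. For $A\in L_J\cup\{Y\}$, let $f(A)\in L_J$ be obtained from $A$ by contracting $p_j$ to $z_j$ for every $j\in J$ with $p_j\subseteq A$. If $A\leq B$ in $L_J\cup\{Y\}$, take a sequence of simple expansions from $A$ to $B$ and omit the steps that halve some $z_j$ with $j\in J$. By the previous paragraph, the remaining steps lead from $f(A)$ to $f(B)$. So $f$ is order preserving, and
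$$A\geq f(A)\leq f(Y)\qquad\text{for all }A\in L_J.$$
The identity of $|L_J|$ is therefore homotopic to a constant map. By Lemma \ref{cover}, $|L|$ is $t$-connected for every $t$, and hence contractible.
\end{proof}

\begin{theorem}\label{link}
Let $t\geq0$. If $|Y|\geq2^{t+2}+2$, then $|K_Y|$ is $t$-connected.
\end{theorem}
\begin{proof}
Form $L$ with $m=2^{t+1}+1$. Starting from $L$, add the elements of $K_Y\setminus L$ one at a time, in order of non-increasing cardinality. When $A$ is added, all of $(A,Y)$ is already present. No element below $A$ is present, since such an element has smaller cardinality and, as $L$ is upward closed, does not lie in $L$. So adding $A$ attaches the cone $|[A,Y)|$ along $|(A,Y)|$.

Since $A\notin L$, it involves an element of each $p_j$, and hence more than $2^{t+1}$ elements of $Y$. By Proposition \ref{interval}, $|(A,Y)|$ is $(t-1)$-connected. As $|L|$ is contractible, Lemma \ref{glue} shows that the complex is $t$-connected at every stage.
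\end{proof}

\subsection{Finiteness properties of $sV$}

We use Brown's criterion in the following form.

\begin{theorem}[{\cite[Cor.~3.3]{Brown87}}]\label{brown}
Let $G$ act on a contractible CW-complex $X$ by permuting cells, with all cell stabilisers finitely presented and of type $\FP_\infty$. Suppose that $X$ is the union of $G$-subcomplexes $X_1\subseteq X_2\subseteq\cdots$, each with finitely many orbits of cells, and that the connectivity of $(X_n,X_{n-1})$ tends to infinity with $n$. Then $G$ is finitely presented and of type $\FP_\infty$.
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
Distinct admissible sets of the same cardinality are incomparable. So $|\fA_n|$ is obtained from $|\fA_{n-1}|$ by attaching a cone along $|K_Y|$ for each $Y$ of cardinality $n$. If $n\geq2^{t+2}+2$, then by Theorem \ref{link} and Lemma \ref{glue} each of these cones contributes only cells of dimension greater than $t+1$. Hence $(|\fA_n|,|\fA_{n-1}|)$ is $(t+1)$-connected. Lemmas \ref{directed} and \ref{action} supply the other hypotheses of Theorem \ref{brown}, and so $sV$ is of type $\F_\infty$.
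\end{proof}

\begin{remark}
The bounds do not depend on $s$. Since $|\fA|$ is contractible, the proof shows that $|\fA_n|$ is $t$-connected for $n\geq 2^{t+2}+1$. For example, every $sV$ acts cocompactly and with finite stabilisers on its simply connected complex $|\fA_9|$. This recovers the finite presentability of $sV$, for which explicit presentations are given in \cite{Brin2} when $s=2$ and in \cite{HM} in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} J.~Belk and B.~Forrest, \emph{Rearrangement groups of fractals}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4509--4552.

\bibitem{BM} J.~Belk and F.~Matucci, \emph{R\"over's simple group is of type $F_\infty$}, Publ. Mat. \textbf{60} (2016), 501--524.

\bibitem{BZ} J.~Belk and M.~C.~B.~Zaremsky, \emph{Twisted Brin-Thompson groups}, Geom. Topol. \textbf{26} (2022), 1189--1223.

\bibitem{Bjorner} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

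\bibitem{BLVZ} A.~Bj\"orner, L.~Lov\'asz, S.~T.~Vre\'cica and R.~T.~\v{Z}ivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. (2) \textbf{49} (1994), 25--39.

\bibitem{Brin} M.~G.~Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata \textbf{108} (2004), 163--192.

\bibitem{Brin2} M.~G.~Brin, \emph{Presentations of higher dimensional Thompson groups}, J. Algebra \textbf{284} (2005), 520--558.

\bibitem{Brown87} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{Brown92} K.~S.~Brown, \emph{The geometry of finitely presented infinite simple groups}, Algorithms and Classification in Combinatorial Group Theory, MSRI Publ. \textbf{23}, Springer, 1992, 121--136.

\bibitem{Farley} D.~S.~Farley, \emph{Finiteness properties of generalized Thompson groups via expansion sets}, arXiv:2312.10211.

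\bibitem{FH} D.~S.~Farley and B.~Hughes, \emph{Finiteness properties of locally defined groups}, J. Comb. Algebra \textbf{8} (2024), 279--357.

\bibitem{FMWZ} M.~G.~Fluch, M.~Marschler, S.~Witzel and M.~C.~B.~Zaremsky, \emph{The Brin-Thompson groups $sV$ are of type $F_\infty$}, Pacific J. Math. \textbf{266} (2013), 283--295.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HM} J.~Hennig and F.~Matucci, \emph{Presentations for the higher-dimensional Thompson groups $nV$}, Pacific J. Math. \textbf{257} (2012), 53--74.

\bibitem{KMN} D.~H.~Kochloukova, C.~Mart\'inez-P\'erez and B.~E.~A.~Nucinkis, \emph{Cohomological finiteness properties of the Brin-Thompson-Higman groups $2V$ and $3V$}, arXiv:1009.4600.

\bibitem{Li} X.~Li, \emph{Left regular representations of Garside categories II. Finiteness properties of topological full groups}, arXiv:2110.04505.

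\bibitem{MMN} C.~Mart\'inez-P\'erez, F.~Matucci and B.~E.~A.~Nucinkis, \emph{Cohomological finiteness conditions and centralisers in generalisations of Thompson's group $V$}, arXiv:1309.7858.

\bibitem{Quillen} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Stein} M.~Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. \textbf{332} (1992), 477--514.

\bibitem{Thumann} W.~Thumann, \emph{Operad groups and their finiteness properties}, arXiv:1409.1085.

\bibitem{Zaremsky} M.~C.~B.~Zaremsky, \emph{Finite presentability of twisted Brin-Thompson groups}, arXiv:2405.18354.

\end{thebibliography}

\end{document}
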